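\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DA}{{\sf DA}}
\newcommand{\Var}{{\sf Var}}
\newcommand{\Idl}{{\sf Idl}}
\newcommand{\bd}{\blacklozenge}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\down}{{\downarrow}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Plos}{Plo\v{s}\v{c}ica}

\begin{document}

\title[Frame Semantics for Bounded Lattices]{Frame Semantics for Bounded Lattices: \\ Incompleteness and the Lattice of Varieties}
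\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Removing the topology from the dual spaces of Urquhart, Hartung, and \Plos\ leads to a frame semantics for bounded lattices whose complex algebras are the perfect lattices. We prove that this semantics is incomplete: there is a finitely based variety of lattices that is not generated by its perfect members. Moreover, continuum many varieties can have the same perfect members, and second-order logic reduces to the equational theory of the perfect members of one finitely based variety. These results come from a transfer theorem, which realizes the varieties of distributive lattices with adjoint pairs of operators as an interval in the lattice of lattice varieties. The same method shows that the variety generated by a finite lattice can have continuum many covers. It also determines the intervals of the lattice of lattice varieties up to isomorphism: they are exactly the duals of the distributive algebraic lattices with countably many compact elements.
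\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{sec: intro}

Much of the usefulness of Priestley duality \cite{Pri70} comes from the possibility of forgetting the topology. What remains is a poset, and the upsets of posets supply the Kripke semantics of logics based on distributive lattices. When further operations are present, this semantics can be incomplete. This was discovered by Thomason \cite{Tho72} for tense logic, and examples above $\sf S4$ and above intuitionistic logic were given by Fine \cite{Fin74} and Shehtman \cite{She77}. Thomason \cite{Tho75} went on to reduce second-order logic to consequence over Kripke frames, and Blok \cite{Blo78} showed that continuum many modal logics can have the same frames.

For lattices that need not be distributive, many dualities are available. Bezhanishvili, Carai, and Morandi \cite{BCM25} recently connected them by explicit equivalences of categories. Some of these dualities, such as those of \cite{MJ14,BDGM24}, use all the filters of a lattice. Since filter lattices satisfy the identities of the original lattice, the associated semantics is complete for every variety, but it does not reduce to Kripke semantics in the distributive case. The dualities of Urquhart \cite{Urq78}, Hartung \cite{Har92}, and \Plos\ \cite{Plo95} use maximal filter-ideal pairs and do generalize the prime spectrum. Their underlying frames represent the canonical extension \cite{GH01,CGH15}, and the resulting semantics is that of the generalized Kripke frames of \cite{DGP05,Geh06}. The complex algebras of these frames are the perfect lattices. Thus, the basic completeness question for this second approach is whether every variety of lattices is generated by its perfect members. We call a variety with this property \emph{Kripke complete}.

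Varieties that are generated by finite lattices, or are closed under canonical extensions, are Kripke complete. Harding \cite{Har98} proved that modularity is not preserved by canonical extensions. Nevertheless, every variety of modular lattices is Kripke complete, because Herrmann, Pickering, and Roddy \cite{HPR94} embedded each modular lattice, within its variety, into an algebraic and spatial lattice, and such lattices are perfect. Santocanale and Wehrung \cite{SW13} did the same for $n$-distributive lattices. They also found a lattice with no such embedding. Its variety is locally finite, however, and so is Kripke complete. As far as we know, no Kripke incomplete variety of lattices has been found before.

We construct a finitely based variety of lattices that is Kripke incomplete. We also obtain the phenomena of Blok and Thomason in the language of $\wedge$ and $\vee$ alone. There is a variety with continuum many covers, all of which have the same perfect members as the variety itself. There is also a finitely based variety whose perfect members have an equational theory at least as complex as second-order logic, so no effective strengthening of equational logic restores completeness (see Section~\ref{sec: incompleteness}).

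The proofs rest on a transfer theorem. Starting from a rigid finite simple lattice $S$ (see Section~\ref{sec: skeleton}), we replace some elements of $S$ by copies of a distributive lattice $D$, and link the copies by adjoint pairs of operators on $D$ (see Section~\ref{sec: to lattices}). Lattice terms can locate $S$ in the resulting lattice, and this allows us to recover $D$ and its operators by means of identities (see Section~\ref{sec: back}). Consequently, the varieties of such algebras $D$ form an interval in the lattice $\Lambda$ of all varieties of lattices, in a way that respects perfect members (see Section~\ref{sec: transfer}). The gluing that we use is a sum of a double system of lattices \cite{GG80}. The strategy is modeled on the simulations of modal logic due to Thomason \cite{Tho75} and Kracht and Wolter \cite{KW99}.

The transfer theorem also gives new information about $\Lambda$ (see \cite{JR92} for background). By J\'onsson's lemma \cite{Jon67}, a variety generated by a finite lattice has finitely many subvarieties. The converse was a long-standing conjecture until Nation \cite{Nat96} refuted it. We show that a variety generated by a finite lattice can have continuum many covers, each with finitely many subvarieties (see Section~\ref{sec: covers}). We are not aware of an earlier example of any variety of lattices with uncountably many covers.

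Finally, Baker \cite{Bak69} and McKenzie \cite{McK70} proved that $\Lambda$ has the cardinality of the continuum. For groupoids, Je\v{z}ek \cite{Jez76} proved that every algebraic lattice with countably many compact elements is an interval in the lattice of equational theories. We prove the corresponding theorem for lattices, where distributivity turns out to be the only additional restriction. In particular, the first-order theory of $\Lambda$ is undecidable (see Section~\ref{sec: intervals}). The main notation is collected in Table~\ref{table: intro}.

\begin{table}[ht]
\centering
\begin{tabular}{|lll|} \hline
\textbf{Symbol} & \textbf{Meaning} & \textbf{Location}\\ \hline
$\DA_k$ & Distributive lattices with $k$ adjoint pairs & Def.~\ref{def: DA}\\
$S$, $\Gamma$ & The skeleton and its graph & Defs.~\ref{def: S}, \ref{def: Gamma}\\
$L(D)$ & The lattice built from $D\in\DA_k$ & Def.~\ref{def: L}\\
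$A(K,\bar c)$ & The algebra read off from a lattice $K$ & Def.~\ref{def: A}\\
$\varepsilon^\flat$ & The lattice identity translating $\varepsilon$ & Def.~\ref{def: A}\\
$\U^\flat$ & The lattice variety translating $\U\subseteq\DA_k$ & Def.~\ref{def: Uflat}\\ \hline
\end{tabular}
\vspace{3mm}
\caption{Table of the constructions}
\label{table: intro}
\end{table}

\section{Preliminaries} \label{sec: preliminaries}

In this section we fix our conventions, recall how frames are related to perfect lattices, and introduce the algebras that will be simulated by lattices.

Varieties of lattices are taken in the signature $\{\wedge,\vee\}$, and $\Lambda$ is ordered by inclusion. Adding constants for the bounds would give an isomorphic lattice of varieties. An inequality $\sigma\le\tau$ is regarded as the identity $\sigma\wedge\tau=\sigma$. We write $\Var(\mathcal K)$ for the variety generated by $\mathcal K$, and $-U$ for the complement of a set $U$. Congruence lattices of lattices are distributive, and we will use the following consequence.

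\begin{theorem}[J\'onsson's lemma \cite{Jon67}] \label{thm: Jonsson}
Let $\mathcal K$ be a class of lattices. Each subdirectly irreducible member of $\Var(\mathcal K)$ is a homomorphic image of a sublattice of an ultraproduct of members of $\mathcal K$.
\end{theorem}

An element $j$ of a complete lattice is \emph{completely join-irreducible} if there is a largest element $j_*$ strictly below $j$. Completely meet-irreducible elements $m$, with upper covers $m^*$, are defined dually.

\begin{definition}
A lattice is \emph{perfect} if it is complete and each element is both a join of completely join-irreducible elements and a meet of completely meet-irreducible elements. A variety of lattices is \emph{Kripke complete} if it is generated by its perfect members.
\end{definition}

\begin{remark}
We recall the reason for this terminology. For $R\subseteq X\times Y$, put $\bd U=R[U]$ and $\Box V=-R^{-1}[-V]$. The \emph{complex algebra} of $(X,R,Y)$ is the lattice of those $U\subseteq X$ with $U=\Box\bd U$. Let $x\le x'$ mean $R[x']\subseteq R[x]$, and order $Y$ in the same way using $R^{-1}$. The axioms of a Hartung space that do not involve the topology \cite[Sec.~9]{BCM25} say that these are partial orders, that each $x$ is maximal in some $R^{-1}[y]$, and that each $y$ is maximal in some $R[x]$. Up to complementing $R$, such triples are the RS-frames of \cite{Geh06}, and their complex algebras are, up to isomorphism, exactly the perfect lattices. A Kripke incomplete variety is therefore incomplete for every class of such frames.
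\end{remark}

The next lemma is well known.

\begin{lemma} \label{lem: perfect distributive}
A perfect distributive lattice $D$ is isomorphic to the lattice of upsets of a poset. Its complemented elements are closed under all joins and meets of $D$, and form a complete and atomic boolean algebra.
\end{lemma}

\begin{proof}
Let $j$ be completely join-irreducible, and choose a completely meet-irreducible $m$ with $j_*\le m$ and $j\not\le m$. If $j\not\le a$, then $j\wedge a\le m$, so $a\le m$ by distributivity. Thus, $j$ is completely join-prime. It follows that $D$ is isomorphic to the lattice of upsets of the set of such $j$, ordered by $\ge$. The complemented upsets are the unions of connected components.
\end{proof}

\begin{definition} \label{def: DA}
Let $k\ge1$. An \emph{adjunction algebra} is a bounded distributive lattice with unary operations $\bd_j,\Box_j$ for $1\le j\le k$ such that
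\[
\bd_j a\le b \iff a\le\Box_j b.
\]
We write $\DA_k$ for the class of these algebras, with $0$ and $1$ in the signature. Such an algebra is \emph{perfect} if its underlying lattice is perfect.
\end{definition}

The class $\DA_k$ is a finitely based variety, since the adjunction says that both operations are order-preserving, $x\le\Box_j\bd_jx$, and $\bd_j\Box_jx\le x$. Each $\bd_j$ preserves all existing joins, including $0$, and each $\Box_j$ preserves all existing meets, including $1$.

\section{The skeleton} \label{sec: skeleton}

In this section we describe the finite lattice on which the construction is based. Fix $k\ge1$ and a prime $N>8k$. Thus, $N\ge11$. Let $\ZZ_N=\{0,\dots,N-1\}$.

\begin{definition} \label{def: S}
Let $\mathcal H$ consist of the set $\{0,2,4,6,8\}$ and the intervals $\{i,\dots,i+4\}$ for $0\le i\le N-5$. The \emph{skeleton} is
\[
S=\{s\subseteq\ZZ_N : |s|\le4\}\cup\mathcal H\cup\{\ZZ_N\},
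\]
ordered by inclusion.
\end{definition}

Since $S$ is closed under intersections, it is a lattice. We denote its bounds by $\bot$ and $\top$. Each element is a join of singletons, and each element with at most three points is the meet of the four-element sets containing it.

\begin{lemma} \label{lem: S}
\hfill
\begin{enumerate}
\item The identity is the only automorphism of $S$.
\item If $s,t\in S$ and $t\not\le s$, then there is a unary lattice polynomial $\chi$ with $\chi(s)=\bot$ and $\chi(t)=\top$, all of whose coefficients have one or four points. In particular, $S$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An automorphism is induced by a permutation of $\ZZ_N$ preserving $\mathcal H$. Call two members of $\mathcal H$ adjacent if they share four points. The intervals form a path and $\{0,2,4,6,8\}$ is isolated. So the permutation preserves $\{0,2,4,6,8\}$, and either fixes each interval or reverses the path. As the intervals separate the points of $\ZZ_N$, the permutation is the identity or $i\mapsto N-1-i$. The latter does not preserve $\{0,2,4,6,8\}$.

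(2) Let $p\in t-s$. Since $\binom{N-2}{4}>|\mathcal H|$, for each $q\ne p$ there is a four-element set $s_q$ missing $p$ and $q$ such that $s_q\cup\{p\}\notin\mathcal H$. Then $s_q\vee\{p\}=\top$, so we may take
\[
\chi(x)=\bigvee_{q\ne p}\Big(\big((x\wedge\{p\})\vee s_q\big)\wedge\{q\}\Big). \qedhere
\]
\end{proof}

\begin{definition} \label{def: Gamma}
For $1\le j\le k$ put $d_j=2j-1$. Let $C_j$ consist of the sets $\{i,i+d_j\}$ and $\{i,i+d_j,i+2d_j\}$ for $i\in\ZZ_N$, with addition modulo $N$. Set
\[
\Gamma=C_1\cup\dots\cup C_k\cup\big\{\{0,1,d_j\} : 2\le j\le k\big\} \quad\textrm{and}\quad S_0=S-\Gamma.
\]
We view $\Gamma$ as a graph whose edges are the proper inclusions $v<w$. Its two-element members are the \emph{lower vertices} and its three-element members are the \emph{upper vertices}.
\end{definition}

\begin{lemma} \label{lem: Gamma}
The graph $\Gamma$ is connected, and its cycles are exactly $C_1,\dots,C_k$. Each $C_j$ generates the lattice $S$, and so does $S_0$.
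\end{lemma}

\begin{proof}
The lower vertices are the pairs at cyclic distance $1,3,\dots,2k-1$. Since $2d_j<N/2$, the distances within an upper vertex are $d_j,d_j,2d_j$ or $1,d_j,d_j-1$. In both cases the last one is even, so each upper vertex has exactly two neighbors. As $N$ is prime, the $C_j$ are disjoint cycles of length $2N$. The only other edges are those by which $\{0,1,d_j\}$ joins $\{0,1\}\in C_1$ to $\{0,d_j\}\in C_j$. This proves the first statement. Every singleton belongs to $S_0$ and is the meet of two members of $C_j$, and the singletons generate $S$.
\end{proof}

We call the edge from $v_j=\{d_j,2d_j\}$ to $w_j=\{0,d_j,2d_j\}$ the \emph{$j$th marked edge}. By Lemma~\ref{lem: Gamma}, the unmarked edges form a spanning tree of $\Gamma$. We also single out the unmarked edge from $o=\{0,1\}$ to $o'=\{0,1,2\}$.

\section{From adjunction algebras to lattices} \label{sec: to lattices}

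In this section we associate a lattice $L(D)$ with each $D\in\DA_k$, and describe its sublattices and homomorphic images.

Let $D_s=D$ for $s\in\Gamma$, and let $D_s$ be the one-element lattice for $s\in S_0$. For $s\le t$ in $S$, define $\lambda_{st}\colon D_s\to D_t$ and its right adjoint $\rho_{st}\colon D_t\to D_s$ as follows.
\begin{itemize}
\item If $s=t$, or if $s<t$ is an unmarked edge, both maps are the identity.
\item If $s<t$ is the $j$th marked edge, then $\lambda_{st}=\bd_j$ and $\rho_{st}=\Box_j$.
\item Otherwise $D_s$ or $D_t$ is trivial, and $\lambda_{st}$ and $\rho_{st}$ are constant with values $0$ and $1$, respectively.
\end{itemize}
If $s<t<u$, then $s$ and $u$ are not both vertices, so $\lambda_{tu}\lambda_{st}$ and $\lambda_{su}$ are both constant with value $0$. Hence $\lambda_{tu}\lambda_{st}=\lambda_{su}$ whenever $s\le t\le u$, and $\rho_{st}\rho_{tu}=\rho_{su}$ by adjointness.

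\begin{definition} \label{def: L}
Let $L(D)=\{(s,a) : s\in S,\ a\in D_s\}$, where
\[
(s,a)\le(t,b) \iff s\le t \textrm{ and } \lambda_{st}a\le b.
\]
Let $\pi\colon L(D)\to S$ be the first projection. We identify $s\in S_0$ with the only element of $\pi^{-1}(s)$.
\end{definition}

\begin{lemma} \label{lem: L is a lattice}
$L(D)$ is a lattice and $\pi$ is a homomorphism with distributive fibers. If $D$ is complete, then so is $L(D)$.
\end{lemma}

\begin{proof}
The relation $\le$ is a partial order since the maps $\lambda_{st}$ compose. Consider a family $(s_i,a_i)$, assumed finite unless $D$ is complete, and put $s=\bigvee s_i$ and $t=\bigwedge s_i$. An element $(u,b)$ is an upper bound iff $s\le u$ and $\lambda_{su}\lambda_{s_is}a_i\le b$ for all $i$. Since $\lambda_{su}$ preserves joins, this and the dual argument give
\begin{equation} \label{eqn: operations}
\bigvee(s_i,a_i)=\Big(s,\bigvee\lambda_{s_is}a_i\Big) \quad\textrm{and}\quad \bigwedge(s_i,a_i)=\Big(t,\bigwedge\rho_{ts_i}a_i\Big).
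\end{equation}
All the assertions follow.
\end{proof}

We record the instances of \eqref{eqn: operations} that will be used throughout. For a vertex $v$,
\begin{equation} \label{eqn: bounds}
(v,0)=\bigvee\{\{p\} : p\in v\} \quad\textrm{and}\quad (v,1)=\bigwedge\{s : v\subseteq s,\ |s|=4\}.
\end{equation}
For an edge $v<w$,
\begin{equation} \label{eqn: edges}
(v,a)\vee(w,0)=(w,\lambda_{vw}a) \quad\textrm{and}\quad (w,b)\wedge(v,1)=(v,\rho_{vw}b).
\end{equation}

\begin{remark} \label{rem: functor}
By \eqref{eqn: operations}, a homomorphism $D\to E$ induces a lattice homomorphism $L(D)\to L(E)$. The functor $L$ preserves embeddings and surjections. For a nonempty family, the projections induce an embedding $L(\prod D_i)\to\prod L(D_i)$. Since $S$ is finite, $L$ commutes with ultraproducts. If $D$ is trivial, then $L(D)\cong S$.
\end{remark}

\begin{lemma} \label{lem: HS}
Let $D\in\DA_k$.
\begin{enumerate}
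\item If $M$ is a sublattice of $L(D)$ with $\pi[M]=S$, then $M=L(E)$ for a subalgebra $E$ of $D$.
\item Each nontrivial homomorphic image of $L(D)$ is isomorphic to $L(E)$ for a homomorphic image $E$ of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $S_0\subseteq M$. By \eqref{eqn: bounds}, $E_v=\{a : (v,a)\in M\}$ is a bounded sublattice of $D$ for each vertex $v$. Applying \eqref{eqn: edges} along the spanning tree shows that all the $E_v$ are equal. Applying it to the marked edges shows that their common value is a subalgebra.

(2) Let $\theta$ be a congruence of $L(D)$. Suppose it identifies $x$ and $y$ with $\pi(y)\not\le\pi(x)$. The polynomial $\chi$ of Lemma~\ref{lem: S}(2) has coefficients in $S_0$, so it can be evaluated in $L(D)$. As the fibers over $\bot$ and $\top$ are trivial, $\chi(x)=\bot$ and $\chi(y)=\top$, and the quotient is trivial.

We may therefore assume that $\theta\subseteq\ker\pi$. By \eqref{eqn: edges}, the restrictions of $\theta$ to the fibers over the vertices all give the same lattice congruence of $D$, and this congruence is compatible with the operators. If $E$ is the corresponding quotient of $D$, then $\theta$ is the kernel of $L(D)\to L(E)$.
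\end{proof}

\begin{proposition} \label{prop: L perfect}
If $D$ is perfect, then so is $L(D)$.
\end{proposition}

\begin{proof}
The singletons are atoms of $L(D)$, and each element of $S_0$ and each $(v,0)$ is a join of them. Let $v$ be a lower vertex and $j$ completely join-irreducible in $D$. Everything strictly below $(v,j)$ is below $(v,j_*)$, so $(v,j)$ is completely join-irreducible. Hence each $(v,a)$ is a join of completely join-irreducible elements. The same holds for an upper vertex $w$, since $(w,a)=(v,a)\vee(w,0)$ for an unmarked edge $v<w$.

The members of $S$ with at least four points form a finite upset of $L(D)$, so they are meets of completely meet-irreducible elements. Each other element of $S_0$ and each $(v,1)$ is a meet of four-element sets. Let $w$ be an upper vertex and $m$ completely meet-irreducible in $D$. Everything strictly above $(w,m)$ is above $(w,m^*)$. Hence each $(w,a)$ is a meet of completely meet-irreducible elements. The same holds for a lower vertex $v$, since $(v,a)=(w,a)\wedge(v,1)$ for an unmarked edge $v<w$.
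\end{proof}

\section{From lattices back to adjunction algebras} \label{sec: back}

Equations \eqref{eqn: bounds} and \eqref{eqn: edges} describe $D$ inside $L(D)$ using the elements of $S_0$ as parameters. In an identity, the parameters become variables and may take any values. In this section we show how to make every unintended choice of values harmless.

Let $\bar z=(z_s)_{s\in S_0}$ be a tuple of variables. By a \emph{tuple} in a lattice we mean a family $\bar c=(c_s)_{s\in S_0}$. The \emph{standard tuple} of $S$, or of $L(D)$, is $\bar\iota=(s)_{s\in S_0}$.

\begin{lemma} \label{lem: locating}
There are lattice terms $\alpha(\bar z)$ and $\beta(\bar z)$ such that the following hold in $L(D)$ for every $D\in\DA_k$.
\begin{enumerate}
\item $\alpha(\bar\iota)=\bot$ and $\beta(\bar\iota)=\top$.
\item $\alpha(\bar c)=\beta(\bar c)$ for every tuple $\bar c\ne\bar\iota$.
\end{enumerate}
\end{lemma}

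\begin{proof}
We first find terms that work in $S$. For a tuple $\bar c$ in $S$, let $\theta_{\bar c}$ be the kernel of evaluation at $\bar c$, a congruence of the free lattice on $\bar z$. Since $\bar\iota$ generates the simple lattice $S$, the congruence $\theta_{\bar\iota}$ is maximal. It is therefore meet-prime, by congruence distributivity.

If $\theta_{\bar c}\subseteq\theta_{\bar\iota}$, then the sublattice of $S$ generated by $\bar c$ maps homomorphically onto $S$, with $\bar c$ going to $\bar\iota$. Since $S$ is finite, this map is an automorphism, so $\bar c=\bar\iota$ by Lemma~\ref{lem: S}(1). Thus, the finite intersection $\bigcap\{\theta_{\bar c} : \bar c\ne\bar\iota\}$ is not contained in $\theta_{\bar\iota}$. This yields terms $\sigma,\tau$ that agree at all tuples $\bar c\ne\bar\iota$ of $S$ and satisfy $\tau(\bar\iota)\not\le\sigma(\bar\iota)$. Take $\chi$ for this pair from Lemma~\ref{lem: S}(2), and replace each coefficient $s$ by $z_s$. Then $\alpha_0=\chi(\sigma)$ and $\beta_0=\chi(\tau)$ satisfy (1) and (2) in $S$. In particular, $\alpha_0=\beta_0$ holds in the sublattice $\{\bot,\top\}$, and hence in every distributive lattice.

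Now set
\[
z_s'=(z_s\vee\alpha_0)\wedge\beta_0, \qquad \alpha=\alpha_0(\bar z'), \qquad \beta=\beta_0(\bar z').
\]
At the standard tuple of $L(D)$, the terms $\alpha_0$ and $\beta_0$ take the values $\bot$ and $\top$, because the fibers over these elements are trivial. So $\bar z'$ evaluates to $\bar\iota$, and (1) follows. If $\bar c\ne\bar\iota$, then $\pi(\bar c)\ne\bar\iota$, because the fibers over $S_0$ are trivial. Therefore, $\alpha_0(\bar c)$ and $\beta_0(\bar c)$ have the same image under $\pi$, and all the $z_s'(\bar c)$ lie in a single fiber. This fiber is a distributive sublattice, which gives (2).
\end{proof}

Let $r(x)=(x\vee\alpha)\wedge\beta$. In $L(D)$, this is the identity map at the standard tuple and a constant map at every other tuple. Following \eqref{eqn: bounds}, for each vertex $v$ we introduce the terms
\begin{gather*}
0_v=r\Big(\bigvee\{z_{\{p\}} : p\in v\}\Big), \qquad 1_v=r\Big(\bigwedge\{z_s : v\subseteq s,\ |s|=4\}\Big),\\
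[x]_v=(x\wedge1_v)\vee0_v.
\end{gather*}
Following \eqref{eqn: edges}, we associate $x\mapsto x\vee0_w$ with going up an edge $v<w$, and $x\mapsto x\wedge1_v$ with going down it. For any vertices $v,w$, let $T_{vw}(x)$ be the composite of these terms along the path from $v$ to $w$ in the spanning tree. Finally, put
\[
\bd_j^\flat x=\big[T_{w_jo}(T_{ov_j}(x)\vee0_{w_j})\big]_o \quad\textrm{and}\quad \Box_j^\flat x=\big[T_{v_jo}(T_{ow_j}(x)\wedge1_{v_j})\big]_o.
\]

\begin{definition} \label{def: A}
\hfill
\begin{enumerate}
\item For an identity $\varepsilon$ in the language of $\DA_k$, with variables distinct from $\bar z$, let $\varepsilon^\flat$ be the lattice identity obtained by replacing each variable $x$ by $[x]_o$, and the symbols $0,1,\bd_j,\Box_j$ by $0_o,1_o,\bd_j^\flat,\Box_j^\flat$.
\item Let $K$ be a lattice satisfying $0_o\le1_o$, and let $\bar c$ be a tuple in $K$. Evaluating $\bar z$ at $\bar c$, let $A(K,\bar c)$ be the interval $[0_o,1_o]$ of $K$ with the operations $\bd_j^\flat$ and $\Box_j^\flat$.
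\end{enumerate}
\end{definition}

\begin{remark} \label{rem: meaning of flat}
Since $x\mapsto[x]_o$ maps $K$ onto $[0_o,1_o]$, the lattice $K$ satisfies $\varepsilon^\flat$ iff $A(K,\bar c)$ satisfies $\varepsilon$ for every tuple $\bar c$.
\end{remark}

An interval of a perfect lattice need not be perfect. The purpose of the first three groups of identities below is to ensure that $A(K,\bar c)$ is.

\begin{definition} \label{def: Sigma}
Let $\Sigma$ be the following finite set of lattice identities.
\begin{enumerate}
\item $0_o\le1_o\le1_{o'}$ and $0_o\le0_{o'}\le1_{o'}$.
\item $([x]_o\vee0_{o'})\wedge1_o=[x]_o$ and $([x]_{o'}\wedge1_o)\vee0_{o'}=[x]_{o'}$.
\item $x\wedge(y\vee0_o)=(x\wedge y)\vee(x\wedge0_o)$ for $x,y\le1_o$, and\\
$x\vee(y\wedge1_{o'})=(x\vee y)\wedge(x\vee1_{o'})$ for $x,y\ge0_{o'}$.
\item $\varepsilon^\flat$ for each $\varepsilon$ in a fixed finite basis of $\DA_k$.
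\end{enumerate}
The conditions in (3) are made into identities by substituting $x\wedge1_o,\,y\wedge1_o$ in the first and $x\vee0_{o'},\,y\vee0_{o'}$ in the second.
\end{definition}

\begin{proposition} \label{prop: L satisfies Sigma}
Let $D\in\DA_k$. Then $L(D)$ satisfies $\Sigma$, the algebra $A(L(D),\bar\iota)$ is isomorphic to $D$, and $A(L(D),\bar c)$ is trivial for $\bar c\ne\bar\iota$. Consequently, $D$ satisfies $\varepsilon$ iff $L(D)$ satisfies $\varepsilon^\flat$.
\end{proposition}

\begin{proof}
At the standard tuple, $0_v$ and $1_v$ take the values $(v,0)$ and $(v,1)$ by Lemma~\ref{lem: locating} and \eqref{eqn: bounds}, so $[0_v,1_v]$ is the fiber over $v$. By \eqref{eqn: edges}, $T_{vw}$ sends $(v,a)$ to $(w,a)$, and so $a\mapsto(o,a)$ is an isomorphism $D\to A(L(D),\bar\iota)$. At any other tuple, all the $0_v$ and $1_v$ take one and the same value. In both cases (1), (2), and (4) of Definition~\ref{def: Sigma} follow.

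In both cases, moreover, every $y\le1_o$ is comparable with $0_o$. The two sides of the first equation in (3) equal $x\wedge0_o$ if $y\le0_o$, and equal $x\wedge y$ if $0_o\le y$. Dually, every $y\ge0_{o'}$ is comparable with $1_{o'}$, which gives the second equation. The last assertion follows from Remark~\ref{rem: meaning of flat}.
\end{proof}

\begin{proposition} \label{prop: A perfect}
Let $K$ be a lattice satisfying $\Sigma$ and $\bar c$ a tuple in $K$. Then $A(K,\bar c)\in\DA_k$. If $K$ is perfect, then so is $A(K,\bar c)$.
\end{proposition}

\begin{proof}
The first assertion follows from Definition~\ref{def: Sigma}(4). Let $K$ be perfect, and put $I=[0_o,1_o]$ and $I'=[0_{o'},1_{o'}]$. These are complete lattices. By Definition~\ref{def: Sigma}(1,2), the maps $x\mapsto x\vee0_{o'}$ and $y\mapsto y\wedge1_o$ are mutually inverse order-isomorphisms between them.

Let $j$ be completely join-irreducible in $K$ with $j\le1_o$ and $j\not\le0_o$. By Definition~\ref{def: Sigma}(3),
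\[
j\wedge(j_*\vee0_o)=j_*\vee(j\wedge0_o)=j_*,
\]
so $j_*\vee0_o<j\vee0_o$. If $y\in I$ and $y<j\vee0_o$, then $j\not\le y$, and the same identity gives
\[
y=y\wedge(j\vee0_o)=(y\wedge j)\vee0_o\le j_*\vee0_o.
\]
Thus, $j\vee0_o$ is completely join-irreducible in $I$. As $K$ is perfect, each element of $I$ is a join in $I$ of elements of this form. Dually, each element of $I'$ is a meet of completely meet-irreducible elements of $I'$. Since $I\cong I'$, the lattice $I$ is perfect.
\end{proof}

\section{The resulting transfer theorem} \label{sec: transfer}

We now combine the two constructions, first for identities and then for varieties.

\begin{theorem} \label{thm: consequence}
Let $\Delta\cup\{\varepsilon\}$ be a set of identities in the language of $\DA_k$. Then $\varepsilon$ holds in every member of $\DA_k$ satisfying $\Delta$ iff $\varepsilon^\flat$ holds in every lattice satisfying $\Sigma\cup\Delta^\flat$. The same is true when both sides are restricted to perfect algebras.
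\end{theorem}

\begin{proof}
If $D$ satisfies $\Delta$ but not $\varepsilon$, then $L(D)$ satisfies $\Sigma\cup\Delta^\flat$ but not $\varepsilon^\flat$, by Proposition~\ref{prop: L satisfies Sigma}. If $K$ satisfies $\Sigma\cup\Delta^\flat$ but not $\varepsilon^\flat$, then some $A(K,\bar c)\in\DA_k$ satisfies $\Delta$ but not $\varepsilon$, by Remark~\ref{rem: meaning of flat}. Both constructions preserve perfectness by Propositions~\ref{prop: L perfect} and \ref{prop: A perfect}.
\end{proof}

\begin{definition} \label{def: Uflat}
Let $\V_k=\Var\{L(D) : D\in\DA_k\}$. For a subvariety $\U$ of $\DA_k$, put
\[
\U^\flat=\{K\in\V_k : A(K,\bar c)\in\U \textrm{ for every tuple } \bar c\}.
\]
Let $\W_k$ be $\U^\flat$ for the trivial variety $\U$.
\end{definition}

By Remark~\ref{rem: meaning of flat}, $\U^\flat$ is the subvariety of $\V_k$ defined by the translations of the identities of $\U$.

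\begin{theorem}[Transfer theorem] \label{thm: transfer}
The map $\U\mapsto\U^\flat$ is an isomorphism from the lattice of subvarieties of $\DA_k$ onto the interval $[\W_k,\V_k]$ of $\Lambda$. Moreover, $\U_1$ and $\U_2$ have the same perfect members iff $\U_1^\flat$ and $\U_2^\flat$ do.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop: L satisfies Sigma},
\begin{equation} \label{eqn: membership}
D\in\U \iff L(D)\in\U^\flat,
\end{equation}
so the map is an order-embedding into $[\W_k,\V_k]$.

We claim that each subdirectly irreducible $K\in\V_k$ belongs to $\W_k$ or is isomorphic to some $L(E)$. By Theorem~\ref{thm: Jonsson} and Remark~\ref{rem: functor}, $K$ is a homomorphic image of a sublattice $M$ of some $L(D)$. If $\pi[M]=S$, then $K\cong L(E)$ for some $E$ by Lemma~\ref{lem: HS}. Otherwise, since $S_0$ generates $S$, the standard tuple does not lie in $M$. Then every $A(M,\bar c)$ is trivial, so $M\in\W_k$, and hence $K\in\W_k$. This proves the claim.

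Now let $\W_k\subseteq\X\subseteq\V_k$, and put $\U=\{D : L(D)\in\X\}$. The class $\U$ contains the trivial algebra by \eqref{eqn: membership}, and it is a variety by Remark~\ref{rem: functor}. By the claim and \eqref{eqn: membership}, $\X$ and $\U^\flat$ have the same subdirectly irreducible members. Thus, $\X=\U^\flat$.

In the last assertion, the forward implication follows from Proposition~\ref{prop: A perfect}, and the converse from Proposition~\ref{prop: L perfect} and \eqref{eqn: membership}.
\end{proof}

\section{Kripke incomplete varieties} \label{sec: incompleteness}

In this section we apply the transfer theorem to the completeness problem.

\subsection{Varieties with the same perfect members}

Thomason \cite{Tho72} found a consistent tense logic with no Kripke frames. We use a negation-free example of the same kind, which has continuum many extensions. In the language of $\DA_2$, write $f=\bd_1$ and $g=\Box_1$, and set
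\begin{gather*}
d=\Box_20, \qquad e=d\wedge gd,\\
\exists x=\bd_2(x\vee fx\vee f^2x), \qquad \forall x=\Box_2x\wedge g\Box_2x\wedge g^2\Box_2x.
\end{gather*}
The equalities $\exists0=0$ and $\forall1=1$ hold throughout $\DA_2$.

\begin{definition} \label{def: Theta}
Let $\Theta$ consist of the following identities.
\begin{enumerate}
\item $f(x\wedge y)=fx\wedge fy$.
\item $e\wedge f1=0$, \ $e\vee f1=1$, \ and $\exists e=1$.
\item $x\wedge\forall(x\vee y)\le\exists\big((f^2x\wedge y)\vee(x\wedge fx)\big)$.
\end{enumerate}
\end{definition}

\begin{lemma} \label{lem: no perfect}
Every perfect $D\in\DA_2$ satisfying $\Theta$ is trivial.
\end{lemma}

\begin{proof}
By (1) and (2), $e$ is complemented, and if $a$ has complement $a'$, then $fa$ has complement $e\vee fa'$. So each $f^ne$ is complemented. For $m<n$ we have
\[
f^me\wedge f^ne=f^m(e\wedge f^{n-m}e)\le f^m(e\wedge f1)=0.
\]
Let $a=\bigvee_nf^{2n}e$. By Lemma~\ref{lem: perfect distributive}, $a$ has a complement $b$, and binary meets distribute over arbitrary joins. Since $f$ preserves joins, $f^2a\le a$ and $a\wedge fa=0$. Substituting $a,b$ in (3) gives $a\le\exists0=0$. Therefore, $e=0$ and $1=\exists e=0$.
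\end{proof}

\begin{lemma} \label{lem: many atoms}
There are continuum many minimal nontrivial subvarieties of $\DA_2$ that satisfy $\Theta$.
\end{lemma}

\begin{proof}
Let $P\subseteq\{4,8,16,\dots\}$ and $d_P=\{0,1\}\cup P$. Let $B_P$ be the boolean algebra of subsets of $\omega$ of asymptotic density $0$ or $1$, with
\begin{align*}
fa&=\{n+1 : n\in a\}, & ga&=\{n : n+1\in a\},\\
\bd_2a&=\begin{cases}\varnothing&\textrm{if }a\subseteq d_P,\\ \omega&\textrm{otherwise,}\end{cases} &
\Box_2a&=\begin{cases}\omega&\textrm{if }a=\omega,\\ d_P&\textrm{otherwise.}\end{cases}
\end{align*}
Then $B_P\in\DA_2$, $d=d_P$, and $e=\{0\}$. As $d_P$ contains no three consecutive numbers, $\exists a=\omega$ for $a\ne\varnothing$, and $\forall a=\varnothing$ for $a\ne\omega$.

Conditions (1) and (2) of Definition~\ref{def: Theta} are now clear. For (3), we may assume that $x\ne\varnothing$, $x\cup y=\omega$, and $f^2x\cap y=\varnothing$. Then $f^2x\subseteq x$, so $x$ contains an infinite arithmetic progression and must have density $1$. Hence $x\cap fx\ne\varnothing$, and the right side of (3) is $\omega$.

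Suppose that $n\in P-Q$. Then $B_P$ satisfies $f^ne\le d$ and $\exists f^ne=1$, while $B_Q$ satisfies $f^ne\wedge d=0$. Together these imply $0=1$. So the varieties $\Var(B_P)$ have pairwise trivial intersections. By Zorn's lemma, each of them contains a minimal nontrivial variety.
\end{proof}

\begin{theorem} \label{thm: incomplete}
\hfill
\begin{enumerate}
\item There is a finitely based variety of lattices that is not Kripke complete.
\item The variety $\W_2$ has continuum many covers in $\Lambda$ whose perfect members are exactly the perfect members of $\W_2$. None of these covers is Kripke complete.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Consider the variety defined by the finite set $\Sigma\cup\Theta^\flat$. By Theorem~\ref{thm: consequence} and Lemmas~\ref{lem: no perfect} and \ref{lem: many atoms}, the identity $(0=1)^\flat$ holds in all its perfect members, but not in all its members.

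(2) Apply Theorem~\ref{thm: transfer} to the varieties of Lemma~\ref{lem: many atoms}. By Lemma~\ref{lem: no perfect}, they have the same perfect members as the trivial variety.
\end{proof}

A complete lattice is \emph{spatial} if its completely join-irreducible elements are join-dense. In an algebraic lattice the completely meet-irreducible elements are meet-dense. We therefore obtain the following strengthening of the non-embedding theorem of \cite{SW13}.

\begin{corollary}
There is a finitely based variety of lattices that is not generated by those of its members which are both algebraic and spatial.
\end{corollary}

\subsection{The complexity of frame validity}

For formulas $\gamma,\varphi$ of basic modal logic, write $\gamma\models\varphi$ if $\varphi$ is valid on every Kripke frame on which $\gamma$ is valid.

\begin{theorem}[Thomason \cite{Tho75}] \label{thm: Thomason}
There is a modal formula $\gamma$ such that the set of valid monadic second-order sentences in one binary relation is many-one reducible to $\{\varphi : \gamma\models\varphi\}$.
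\end{theorem}

\begin{lemma} \label{lem: modal}
For each modal formula $\gamma$ there is a finite set $\Delta$ of identities in the language of $\DA_6$, and a computable map $\varphi\mapsto\varepsilon_\varphi$, such that $\gamma\models\varphi$ iff $\varepsilon_\varphi$ holds in all perfect members of $\DA_6$ satisfying $\Delta$.
\end{lemma}

\begin{proof}
For $i=1,2,3$ write $\dia{i}=\bd_{2i-1}$ and $[i]=\Box_{2i}$. Given a modal formula $\varphi$ in the variables $x_0,x_1,\dots$, put it in negation normal form, write its modalities as $\dia1$ and $[1]$, and replace each $\neg x_n$ by a new variable $y_n$. Call the resulting term $\varphi^+$. Suppose $\gamma$ has modal depth $m$ and variables among $x_0,\dots,x_p$. Let $\Delta$ consist of Dunn's axioms \cite{Dun95}
\[
\dia{i}x\wedge[i]y\le\dia{i}(x\wedge y), \qquad [i](x\vee y)\le\dia{i}x\vee[i]y
\]
for $i=1,2,3$, together with
\begin{equation} \label{eqn: gamma}
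\bigwedge_{l\le m}[1]^l\bigwedge_{n\le p}(x_n\vee y_n)\le\gamma^+.
\end{equation}
Let $\varepsilon_\varphi$ be the result of substituting $\dia2\dia3^n[3]0$ for $x_n$ and $[2][3]^n\dia31$ for $y_n$ in the identity $\varphi^+=1$.

Suppose that $\gamma\models\varphi$, and let $D$ be a nontrivial perfect model of $\Delta$. By Dunn's axioms, if $a,b$ are complementary, then so are $\dia{i}a,[i]b$. By Lemma~\ref{lem: perfect distributive}, the complemented elements of $D$ thus form a complete and atomic boolean algebra with completely additive operators $\dia{i}$, whose duals are the $[i]$. This is the powerset algebra of a frame $(W,R_1,R_2,R_3)$. Substituting complementary pairs in \eqref{eqn: gamma} shows that $(W,R_1)$ validates $\gamma$, and hence $\varphi$. The terms substituted for $x_n$ and $y_n$ denote complementary elements, so $D$ satisfies $\varepsilon_\varphi$.

Conversely, suppose that $(W,R_1)$ validates $\gamma$ and refutes $\varphi$ under a valuation $\nu$. Taking a disjoint union of copies, we may assume that $W$ is infinite. Choose distinct points $u_0,u_1,\dots$ of $W$, and put
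\begin{align*}
R_2&=\{(u,u_n) : n\in\omega,\ u\in\nu(x_n)\},\\
R_3&=\{(u_{n+1},u_n) : n\in\omega\}\cup\{(u,u) : u\ne u_n\textrm{ for all }n\}.
\end{align*}
The diamonds and boxes of these relations have adjoints, so they make $\wp(W)$ a perfect member of $\DA_6$ satisfying Dunn's axioms. If $u$ belongs to the left side of \eqref{eqn: gamma}, then $y_n$ contains every point of $-x_n$ reachable from $u$ in at most $m$ steps. Since $\gamma$ is valid and $\gamma^+$ is monotone and of depth $m$, we get $u\in\gamma^+$. Thus, $\Delta$ holds. Finally, $\dia3^n[3]0=\{u_n\}$, so the terms substituted for $x_n$ and $y_n$ denote $\nu(x_n)$ and its complement. Hence $\varepsilon_\varphi$ fails.
\end{proof}

Since $\varepsilon\mapsto\varepsilon^\flat$ is computable, Theorems~\ref{thm: consequence} and \ref{thm: Thomason} and Lemma~\ref{lem: modal} yield:

\begin{theorem} \label{thm: second order}
There is a finitely based variety $\X$ of lattices such that the set of valid monadic second-order sentences in one binary relation is many-one reducible to the set of identities holding in the perfect members of $\X$. In particular, the latter set is not recursively enumerable.
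\end{theorem}

\section{Covers of a finitely generated variety} \label{sec: covers}

In this section we show that, for algebras whose operators are automorphisms, the role of $\W_k$ can be played by a variety generated by a finite lattice. This is where we use that every cycle of $\Gamma$ generates $S$. The use of infinite chains that are shifted on passing around a cycle is in the spirit of Nation's example \cite{Nat96}.

Let $k=2$. For a bounded distributive lattice $D$, let $D^\circ\in\DA_2$ be $D$ with all four operators equal to the identity. Put $F=L(\mathbf2^\circ)$, where $\mathbf2$ is the two-element lattice. Since $D^\circ$ embeds in a power of $\mathbf2^\circ$, Remark~\ref{rem: functor} gives $L(D^\circ)\in\Var(F)$.

\begin{lemma} \label{lem: untwist}
Let $D\in\DA_2$ be such that $\bd_1$ and $\bd_2$ are lattice automorphisms. If $M$ is a sublattice of $L(D)$ with $\pi[M]\ne S$, then $M\in\Var(F)$.
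\end{lemma}

\begin{proof}
By Lemma~\ref{lem: Gamma}, the graph $\Gamma\cap\pi[M]$ is a forest. Starting from one vertex in each of its components, we can choose lattice automorphisms $\eta_v$ of $D$ such that $\eta_w\lambda_{vw}=\eta_v$ for each of its edges $v<w$. For such an edge, $\lambda_{vw}a\le b$ iff $\eta_va\le\eta_wb$. Therefore, the map that sends $(v,a)$ to $(v,\eta_va)$ and fixes the elements of $S_0$ is an order-isomorphism from the sublattice $\pi^{-1}(\pi[M])$ of $L(D)$ onto the corresponding sublattice of $L(D^\circ)$. So $M$ embeds in $L(D^\circ)$.
\end{proof}

\begin{definition}
For an irrational $\xi>0$, let $G_\xi$ be the ordered group $\ZZ+\xi\ZZ\subseteq\mathbb R$. Let $D_\xi\in\DA_2$ be the chain $G_\xi\cup\{\pm\infty\}$, where $\bd_1$ and $\bd_2$ are the translations by $1$ and $\xi$, and $\Box_1$ and $\Box_2$ are their inverses. Put $\X_\xi=\Var(L(D_\xi))$.
\end{definition}

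\begin{lemma} \label{lem: Dxi}
If $E\in\Var(D_\xi)$ and $E\ne E^\circ$, then $D_\xi$ embeds in $E$.
\end{lemma}

\begin{proof}
The identities of $D_\xi$ imply that $G_\xi$ acts on $E$ by lattice automorphisms, with $m+n\xi$ acting as $\bd_1^m\bd_2^n$, and that $g\cdot a\le h\cdot a$ whenever $g\le h$. So the stabilizer of each $a\in E$ is a convex subgroup. Some stabilizer is proper, and it is then trivial because $G_\xi$ is archimedean. The corresponding orbit, together with $0$ and $1$, is a copy of $D_\xi$.
\end{proof}

\begin{theorem} \label{thm: covers}
The varieties $\X_\xi$ are pairwise distinct covers of $\Var(F)$, and every proper subvariety of $\X_\xi$ is contained in $\Var(F)$. Thus, there is a finite lattice whose variety has continuum many covers.
\end{theorem}

\begin{proof}
Since $\mathbf2^\circ$ embeds in $D_\xi$, we have $\Var(F)\subseteq\X_\xi$. For $m,n\ge1$, the identity $(\bd_1^mx\le\bd_2^nx)^\flat$ always holds in $F$, and it holds in $\X_\xi$ iff $m\le n\xi$, by Proposition~\ref{prop: L satisfies Sigma}. So the $\X_\xi$ are distinct from each other and from $\Var(F)$.

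It remains to show that each subdirectly irreducible $K\in\X_\xi-\Var(F)$ generates $\X_\xi$. By Theorem~\ref{thm: Jonsson} and Remark~\ref{rem: functor}, $K$ is a homomorphic image of a sublattice $M$ of $L(D)$ for an ultrapower $D$ of $D_\xi$. By Lemma~\ref{lem: untwist}, $\pi[M]=S$. Hence $K\cong L(E)$ for some $E\in\Var(D_\xi)$ by Lemma~\ref{lem: HS}. We have $E\ne E^\circ$ because $K\notin\Var(F)$. By Lemma~\ref{lem: Dxi}, $L(D_\xi)$ embeds in $K$.
\end{proof}

By Theorem~\ref{thm: Jonsson}, $\Var(F)$ has finitely many subvarieties. Counting now gives:

\begin{corollary}
There are continuum many varieties of lattices with only finitely many subvarieties. Continuum many of them are not finitely based and have undecidable equational theories.
\end{corollary}

\section{Intervals in the lattice of varieties} \label{sec: intervals}

In this final section we determine the intervals of $\Lambda$. A join-semilattice $T$ with $0$ is \emph{distributive} if $a\le b\vee c$ implies $a=b'\vee c'$ for some $b'\le b$ and $c'\le c$. The distributive algebraic lattices with countably many compact elements are, up to isomorphism, the ideal lattices $\Idl(T)$ of the countable distributive semilattices $T$.

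We start with a topological representation of $\Idl(T)$. It is a form of the known representation by Bratteli diagrams (see \cite{Bra72,GW01}), and we include a proof of the version we need.

\begin{lemma} \label{lem: Bratteli}
Let $T$ be a countable distributive semilattice with a top element $1\ne0$. There is a second countable Stone space $X$, and a countable group $H$ of homeomorphisms of $X$, such that each member of $H$ has a clopen set of fixed points and the lattice of $H$-invariant open sets is isomorphic to $\Idl(T)$.
\end{lemma}

\begin{proof}
For a finite $Q\subseteq T$, call $a\ne0$ \emph{$Q$-prime} if, whenever $a\le\bigvee Q'$ with $Q'\subseteq Q$, the element $a$ lies below a member of $Q'$. If $a\ne0$ is not $Q$-prime, distributivity writes it as a finite join of elements each of which lies below more members of $Q$ than $a$ does. By induction, every element is a finite join of $Q$-prime elements.

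Enumerate $T$ as $t_0,t_1,\dots$, allowing repetitions. Put $V_0=\{1\}$. Given $V_n$, let $Q_n=V_n\cup\{t_0,\dots,t_n\}$, and choose a finite set $V_{n+1}$ of $Q_n$-prime elements such that each member of $Q_n$ is a join of members of $V_{n+1}$. Then $\bigvee V_n=1$ for all $n$, so each member of $V_{n+1}$ lies below a member of $V_n$.

Let $X\subseteq\prod V_n$ be the space of sequences $x_0\ge x_1\ge\cdots$. Let $H$ consist of the maps which, for some $n$, permute the initial segments $(x_0,\dots,x_n)$ without changing $x_n$, and leave the later entries unchanged. This is an increasing union of finite groups, and its members have clopen sets of fixed points. Two sequences are in the same orbit iff they eventually agree.

For $I\in\Idl(T)$, the set $O(I)=\{x : x_n\in I\textrm{ for some }n\}$ is open and invariant, and $I\mapsto O(I)$ is order-preserving. Suppose that $t_n\in I-J$. Then some $a\in V_{n+1}$ belongs to $I-J$. We can extend $a$ backwards to $V_0$, and forwards while staying outside $J$. This gives a point of $O(I)-O(J)$, so the map is order-reflecting.

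Finally, let $O$ be open and invariant, and put $I=\{a : O(\down a)\subseteq O\}$. Since $x_{n+1}$ is $Q_n$-prime for each $x\in X$ and each $n$, we have $O(\down(a\vee b))=O(\down a)\cup O(\down b)$. Also $O(\down0)=\varnothing$. So $I$ is an ideal and $O(I)\subseteq O$. For the reverse inclusion, let $x\in O$, and choose $n$ such that every sequence beginning with $(x_0,\dots,x_n)$ is in $O$. We show that $x_n\in I$. Let $y\in X$ with $y_m\le x_n$, where we may take $m\ge n$. The element $x_n$ is the join of those members of $V_m$ that can be reached by continuing $(x_0,\dots,x_n)$. Since $y_{m+1}$ is $Q_m$-prime, it lies below one of them. So $y$ eventually agrees with a sequence beginning with $(x_0,\dots,x_n)$, and hence $y\in O$.
\end{proof}

We next encode $X$ and $H$ using finitely many operations. Enumerate $H$ as $(h_n)_{n\in\ZZ}$ and the clopen subsets of $X$ as $(U_n)_{n\in\ZZ}$, allowing repetitions. On $Y=X\times\ZZ$, with $\ZZ$ discrete, put
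\begin{align*}
g_1(x,n)&=(x,n+1), & g_2(x,n)&=(h_nx,n),\\
c_3&=X\times\{0\}, & c_4&=\textstyle\bigcup_n U_n\times\{n\}.
\end{align*}
Let $G$ be the group generated by $g_1$ and $g_2$. Each member of $G$ has the form $(x,n)\mapsto(hx,n+m)$, with $m$ fixed and $h\in H$ depending only on $n$. So its set of fixed points is clopen. The $G$-invariant open subsets of $Y$ are the sets $O\times\ZZ$ with $O$ open and $H$-invariant.

Let $B\in\DA_4$ be $\wp(Y)$ with
\begin{align*}
\bd_ja&=g_j[a], & \Box_ja&=g_j^{-1}[a] && (j=1,2),\\
\bd_ja&=c_j\cap a, & \Box_ja&=-c_j\cup a && (j=3,4).
\end{align*}
The least subalgebra $C$ of $B$ is the boolean algebra generated by the $G$-translates of $c_3$ and $c_4$. Its members are clopen. It contains every compact open subset of $Y$, since $U_n\times\{0\}=c_3\cap g_1^{-n}[c_4]$. Each member of $C$ is the value of a variable-free term, so we may use the members of $C$ as constants throughout $\Var(B)$.

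\begin{definition}
For a $G$-invariant open $O\subseteq Y$, let $\U_O$ be the subvariety of $\Var(B)$ defined by the identities $b=0$, where $b$ ranges over the compact open subsets of $O$.
\end{definition}

\begin{lemma} \label{lem: UO}
The map $O\mapsto\U_O$ is a dual isomorphism from the lattice of $G$-invariant open subsets of $Y$ onto the interval $[\U_Y,\Var(B)]$.
\end{lemma}

\begin{proof}
The map is order-reversing. Since $O$ is invariant, $\wp(Y-O)$ is a homomorphic image of $B$, and it satisfies $b=0$ iff $b\subseteq O$. So the map is a dual order-embedding. By compactness, it takes unions to intersections. It therefore suffices to show that an inequality $\sigma\le\tau$ valid in $\U_Y$ defines, within $\Var(B)$, a variety of the form $\U_O$.

Let $Z$ be the union of the sets $\sigma(\bar a)-\tau(\bar a)$ over all assignments $\bar a$ in $B$. There is a finite $G_0\subseteq G$ such that membership of $y$ in $\sigma(\bar a)-\tau(\bar a)$ depends only on which of the points $gy$, for $g\in G_0$, belong to which of the sets $a_i,c_3,c_4$. Hence membership of $y$ in $Z$ depends only on which of these points coincide and which belong to $c_3$ and $c_4$. It follows that $Z$ is clopen. It also follows that assignments $\bar a$ in $C$ suffice to cover $Z$, because compact open sets can be prescribed arbitrarily on a finite set of points. Let $O=\bigcup_{g\in G}g[Z]$, and let $D\in\Var(B)$.

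Suppose that $D$ satisfies $\sigma\le\tau$. For $\bar a$ in $C$, the constant $\sigma(\bar a)-\tau(\bar a)$ lies below $\sigma(\bar a)$ and is disjoint from $\tau(\bar a)$, so it is $0$ in $D$. The same then holds for its $G$-translates. Each compact open $b\subseteq O$ is covered by finitely many such translates, so $D\in\U_O$.

Conversely, suppose that $D\in\U_O$. Identify $p,q\in D$ if $p\vee b=q\vee b$ for some compact open $b\subseteq Y$. By distributivity this is a lattice congruence. It is compatible with the operators, since those with $j=1,2$ are lattice automorphisms permuting the compact open constants, and those with $j=3,4$ are lattice polynomials. The quotient belongs to $\U_Y$. So, given $\bar a$ in $D$, there is a compact open $b$ with
\[
\sigma(\bar a)\le\tau(\bar a)\vee b.
\]
The set $Z\cap b$ is a compact open subset of $O$. The identity $\sigma\wedge b\le\tau\vee(Z\cap b)$ holds in $B$ by the definition of $Z$, and hence holds in $D$. Thus, $\sigma(\bar a)\wedge b\le\tau(\bar a)$. Distributivity now gives $\sigma(\bar a)\le\tau(\bar a)$.
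\end{proof}

\begin{theorem} \label{thm: intervals}
A lattice is isomorphic to an interval of $\Lambda$ iff its dual is a distributive algebraic lattice with countably many compact elements.
\end{theorem}

\begin{proof}
The dual of $\Lambda$ is the lattice of fully invariant congruences of the countably generated free lattice. It is distributive and algebraic, with countably many compact elements. These properties pass to an interval $[a,b]$, whose compact elements are the joins $a\vee c$ with $c\le b$ compact.

Conversely, let $T$ be a countable distributive semilattice. Adjoining a new top element to $T$ preserves distributivity, and $\Idl(T)$ is an interval in the new ideal lattice. So we may assume that $T$ has a top element $1\ne0$. By Lemmas~\ref{lem: Bratteli} and \ref{lem: UO}, $\Idl(T)$ is dually isomorphic to an interval in the lattice of subvarieties of $\DA_4$. Now apply Theorem~\ref{thm: transfer}.
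\end{proof}

The first-order theory of finite distributive lattices is hereditarily undecidable: every subtheory containing the valid sentences is undecidable (see, e.g., \cite{Nie96}). By Theorem~\ref{thm: intervals}, the set of sentences true in all intervals of $\Lambda$ is such a subtheory, and relativizing quantifiers reduces it to the theory of $\Lambda$. We conclude:

\begin{corollary}
The first-order theory of the lattice of all varieties of lattices is undecidable.
\end{corollary}

\end{document}
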